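\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,indentfirst,bm,cite}
\usepackage[a4paper,margin=2cm]{geometry}
\def\de{\delta}\def\De{\Delta}\def\ve{\varepsilon}\def\vk{\varkappa}
\def\s{\sigma}\def\vp{\varphi}\def\Om{\Omega}\def\G{\Gamma}
\def\lan{\langle}\def\ran{\rangle}\def\het{\hat\eta}\def\hu{\hat u}\def\hx{\hat x}
\def\leq{\leqslant}\def\geq{\geqslant}\def\cY{\mathcal Y}\def\cK{\mathcal K}
\newcommand{\II}[1]{I^{\lan #1\ran}}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{rem}{\indent Remark}
\begin{document}
\begin{center}\bf
THE 1D COMPRESSIBLE NAVIER-STOKES EQUATIONS:\\
A SHARP LIPSCHITZ DEPENDENCE ON ALL THE INITIAL DATA\\
IN NEGATIVE NORMS AND A UNIFORM ERROR OF HOMOGENIZATION
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
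\noindent We study large discontinuous weak solutions to the 1D equations of a viscous heat-conducting gas under three types of boundary conditions. We prove that the distance between two solutions $(x_e,u,\theta)$ in $L^\infty(Q)\times L^2(Q)\times L^2(Q)$ is \emph{equivalent} to the distance between their initial data $(\eta^0,u^0,e^0)$ in a norm of $W^{-1,\infty}\times H^{-1}\times H^{-1}$--type. Here $x_e,\eta,u,\theta,e$ are the Eulerian coordinate, specific volume, velocity, temperature and total energy, and $Q$ is the space-time domain. The known bound was one-sided and involved the $L^2$--norm for $\eta^0$. For homogeneous boundary conditions, we reach data of merely finite energy and entropy: the flow is Lipschitz continuous in $W^{-1,\infty}\times H^{-1}\times W^{-1,1}$. For $e^0\in L^b$, $1\leq b\leq\infty$, we find the exact range of exponents in such bounds. For bounded data, this improves the uniform homogenization errors $O(\ve^{1/2})$ and $O(\ve^{1/4})$ to $O(\ve)$.
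\end{abstract}

\section{\normalsize\bf Introduction}

The global solvability of initial-boundary value problems (IBVPs) for a 1D viscous heat-conducting gas with large $H^1$--data goes back to Kazhikhov and Shelukhin \cite{KS}. Amosov and Zlotnik \cite{AZ97,ZA97,AZ99} built the theory for data of finite energy and entropy, with a specific volume that is only bounded from above and below; see also \cite{H92}.

Several Lipschitz bounds are known for discontinuous solutions. In \cite{ZA97,ZA98}, the initial specific volume, velocity and temperature $(\eta^0,u^0,\theta^0)$ are measured in $L^\infty\times L^2\times L^q$, $q=1,2$; for the Cauchy problem, see \cite{H96}. The closest result to ours was announced in \cite{AZ88} and proved recently by Zlotnik \cite[Theorem~1]{Z}. It bounds the differences of velocities and temperatures in $L^2(Q)$ through that of $(\eta^0,u^0,e^0)$ in $L^2\times H^{-1}\times H^{-1}$, where $e$ is the total energy. It has two limitations: the norm of $\eta^0$ is strong, and the conditions $u^0\in L^\infty$, $\theta^0\in L^2$ are more restrictive than those of the existence theory.

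In this paper, we address both. Theorem \ref{T1} replaces the $L^2$--norm for $\eta^0$ by the maximum norm of its primitive, for the same nonsmooth boundary data and free terms as in \cite{Z}. It also gives the converse inequality, so none of the three norms of the initial data can be weakened further. Theorem \ref{T2} concerns homogeneous boundary conditions and bounded free terms. It states that, on sets of data with $e^0$ bounded in $L^b$, the flow of $(\eta,u,e)$ is Lipschitz continuous in $W^{-1,q_1}\times W^{-1,q_2}\times W^{-1,q_3}$, with parabolic smoothing of $u$ and $\theta$, if and only if
\begin{equation}\label{range}
\frac1{q_2}\geq\frac1{q_1}+\frac1{2b},\qquad \frac1{q_3}\geq\frac1{q_2}+\frac1{2b}.
\end{equation}
The finite energy case $b=1$ is included. We know of no earlier Lipschitz bound for this system with a negative norm of $\eta^0$.

The two-scale homogenized equations for rapidly oscillating data were derived by Bakhvalov and Eglit \cite{BE} and justified in \cite{AZ98}; see \cite{GJ} for a recent result on mixtures. An error bound $O(\ve)$ was obtained in \cite{AZ96} for a barotropic medium and in \cite[Theorem~2]{Z} for the full system. The latter holds in $L^2$--norms and requires the averaged initial velocity and temperature to belong to $H^1$. In uniform norms, \cite[Corollary~3]{Z} gives $O(\ve^{1/2})$ for $\eta$ and $O(\ve^{1/4})$ for $u,\theta$. Our Theorem \ref{T3} needs neither the $H^1$--regularity nor periodicity. In the setting of Theorem \ref{T2}, it gives $O(\ve)$ in uniform norms.

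From \cite{Z} we take the duality approach, the passage to a modified total energy and most of the notation. The new difficulty is the product of the difference of specific volumes, which is small only weakly, with the stress or the energy flux. We control it by using the balance law that this flux satisfies.

Section 2 contains the linear tools. In Section 3, we state the IBVPs and prove the two-sided bound in four steps. Section 4 treats finite energy data and the range \eqref{range}, and Section 5 treats homogenization.

\section{\normalsize\bf Notation and linear parabolic bounds}

Let $\Om=(0,X)$, $Q_t=\Om\times(0,t)$, $Q=Q_T$, $D=\partial_x$ and $D_t=\partial_t$. We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, $p'$ for the conjugate exponent, and $L^{p,q}(Q)$ for the space with the $L^p$--norm in $x$ and the $L^q$--norm in $t$. The space $V_2(Q)$ has the norm $\|y\|_{L^{2,\infty}(Q)}+\|Dy\|_{L^2(Q)}$ and is imbedded in $L^{\infty,4}(Q)$. Constants $K$ depend only on $X$, $T$, the physical constants, the exponents and the bounds in the hypotheses, which are expressed through a parameter $N>1$.

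Put $Iy=\int_0^xy\,dx$, $I_ty=\int_0^ty\,d\tau$, $\lan y\ran=X^{-1}\int_\Om y\,dx$ and
\[
\II1y=Iy-\lan Iy\ran,\quad \II2y=Iy,\quad \II3y=I(y-\lan y\ran).
\]
Let $\G_1=\{0,X\}$, $\G_2=\{X\}$, $\G_3=\emptyset$ and $\G_m'=\{0,X\}\setminus\G_m$. With $\lan y\ran_1=\lan y\ran_2=0$ and $\lan y\ran_3=\lan y\ran$,
\begin{equation}\label{prim}
y=D\II my+\lan y\ran_m,\qquad \II my=0\ \text{ on }\G_m'.
\end{equation}
The negative norm
\[
\|y\|_{-1,p;m}:=\|\II my\|_p+|\lan y\ran_m|
\]
is equivalent to the norm dual to $\{\vp\in W^{1,p'}(\Om):\vp|_{\G_m}=0\}$. We omit the index $m=3$. The norms $\|y\|_{-1,\infty}$ and $\|Iy\|_\infty$ are equivalent. Since $W^{1,p'}(\Om)$ is an algebra,
\begin{equation}\label{mult}
\|\vp y\|_{-1,p}\leq K\|\vp\|_{W^{1,p'}(\Om)}\|y\|_{-1,p}.
\end{equation}

If $N^{-1}\leq a\leq N$ and $ay=DG+R$, then
\begin{equation}\label{interp}
\|y\|_p\leq K\big(\ell\|Dy\|_p+\ell^{-1}\|G\|_p+\|R\|_p\big),\quad 0<\ell\leq X,\ \ 1\leq p\leq\infty.
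\end{equation}
Indeed, divide $\Om$ into intervals of length comparable to $\ell$. On each of them, take a bump function $\vp\geq0$, bound the mean $\int a\vp y/\int a\vp$ by integrating by parts, and apply the Poincar\'e inequality.

Let $a(x)$ and $\vk(x)$ be measurable with values in $[N^{-1},N]$. Let $V$ consist of the $H^1(\Om)$--functions vanishing on a given subset of $\{0,X\}$. Consider the self-adjoint operator $A=-a^{-1}D\vk D$ in $L^2(a\,dx)$ with the form domain $V$. The symmetric kernel of $P_t=e^{-tA}a^{-1}$ obeys the Gaussian bounds
\begin{equation}\label{gauss}
|D_t^nP_t(x,x')|\leq Kt^{-n-1/2}e^{-|x-x'|^2/(Kt)},\quad 0<t\leq2,\ \ n=0,1,2,
\end{equation}
see \cite[Ch.~6]{Ou}; the change of variable $x\mapsto Ia$ brings $A$ to the divergence form. With $P_tD:=-(DP_t)^*$, it follows that, for $i,j\in\{0,1\}$ and $1\leq p\leq q\leq\infty$,
\begin{equation}\label{semi}
\|D^i(D_t^nP_t)D^j\|_{L^p\to L^q}\leq Kt^{-n-(i+j+1/p-1/q)/2},\qquad \|DI_t(P_tD)\|_{L^p\to L^p}\leq K.
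\end{equation}
For $(i,j)=(1,0)$, apply \eqref{interp} with $\ell\sim\sqrt t$ to $y=\vk DD_t^nP_tF$, for which $Dy=aD_t^{n+1}P_tF$. The case $j=1$ follows from duality and $P_t=P_{t/2}aP_{t/2}$; this factorization also bounds $D_t^3P_t$. For the last bound, apply \eqref{interp} to $y=\vk DI_t(P_tDF)+F$, for which $Dy=aP_tDF$.

In the next two statements, the coefficient $a=a(x,t)$ satisfies
\begin{equation}\label{a}
N^{-1}\leq a\leq N,\qquad\|D_ta\|_{L^2(Q)}\leq N.
\end{equation}
Let $\cY_m(t)$ consist of all $y\in H^1(Q_t)$ such that $z:=a^{-1}Dy\in V_2(Q_t)$, $y|_{\G_m}=0$ and $z|_{\G_m'}=0$. Its norm is $\|y\|_{\cY}=\|y\|_{L^\infty(Q_t)}+\|D_ty\|_{L^2(Q_t)}+\|z\|_{V_2(Q_t)}$. The following fact is standard.

\begin{lemma}\label{L1}
Let $c>0$, $h\in L^2(Q_t)$, $\vp\in H^1(\Om)$ and $\vp|_{\G_m}=0$. Each of the problems
\[
D_ty-cDz=h,\ \ y(0)=\vp\qquad\text{and}\qquad D_ty+cDz=h,\ \ y(t)=\vp
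\]
has a solution in $\cY_m(t)$ with $\|y\|_\cY\leq K(\|\vp\|_{H^1(\Om)}+\|h\|_{L^2(Q_t)})$.
\end{lemma}
\begin{proof}
Time reversal reduces the second problem to the first. If $a$ is Lipschitz in $t$, the solution has $D_ty\in L^2$ and satisfies
\[
\|D_ty\|_2^2+\frac c2\frac d{dt}\int_\Om az^2\,dx=\int_\Om\Big(hD_ty-\frac c2z^2D_ta\Big)dx.
\]
Here $cDz=D_ty-h$ and $\|z^2D_ta\|_1\leq K\|D_ta\|_2\|z\|_2(\|z\|_2+\|Dz\|_2)$, so the Gronwall lemma gives the bound. In general, mollify $a$ in $t$ and pass to the weak limit.
\end{proof}

The key to Theorem \ref{T1} is the next bound, a parabolic relative of the div-curl lemma of \cite{CLMS}. No boundary conditions are imposed in it.

\begin{proposition}\label{P1}
Let $D_tw=Ds+F$ and $D_t(az)=Dh$ in the sense of distributions in $Q$. Then, for $\xi\in L^\infty(\Om)$,
\[
\Big|\int_Q\xi sz\Big|\leq K\|\xi\|_{-1,\infty}\big(\|w\|_{V_2(Q)}+\|s\|_{L^2(Q)}+\|F\|_{L^{2,1}(Q)}\big)\big(\|z\|_{V_2(Q)}+\|h\|_{L^2(Q)}\big).
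\]
The same $K$ serves for all subintervals of $(0,T)$.
\end{proposition}
\begin{proof}
1. Let $e^{tD^2}$ be the Neumann heat semigroup, $w_\tau(t)=e^{(t-\tau)D^2}F(\tau)$ and $w_*(t)=\int_0^tw_\tau(t)\,d\tau$. The pairs $(w-w_*,s-Dw_*)$ on $(0,T)$ and $(w_\tau,Dw_\tau)$ on $(\tau,T)$ satisfy the first equation with no free term, and $\|w_\tau\|_{V_2}\leq K\|F(\tau)\|_2$. So we may assume that $F=0$.

Normalize the three factors on the right to 1 and put $Y=\II3\xi$. Since $\xi z=D(Yz)-YDz+\lan\xi\ran z$, it suffices to bound $\int_QsD(Yz)$.

2. The functions $w$ and $az$ are weakly continuous in $t$ with values in $L^2(\Om)$. For $t<0$, put
\[
a(t)=a(0),\quad w(t)=e^{|t|D^2}w(0),\quad z(t)=e^{|t|a^{-1}D^2}z(0),\quad s=-Dw,\quad h=-Dz,
\]
with Neumann conditions. Extend similarly for $t>T$, with $s=Dw$ and $h=Dz$. Both equations then hold for all $t$. Multiply $z$ by a cut-off function $\chi(t)$ equal to 1 on $[0,T]$ and supported in $(-1,T+1)$. Multiply $w$ by $\chi_1(t)$ equal to 1 on $[-1,T+1]$ and supported in $(-2,T+2)$. The equations persist with the fluxes $\chi h+\chi'I(az)$ and $\chi_1s+\chi_1'Iw$. We keep the old notation; all the norms, now over $\Om\times\mathbb R$, are at most $K$.

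We claim that $z$ and $w$ are bounded in $H^{1/2}(\mathbb R;L^2(\Om))$. Let $\psi_j(t)=2^j\psi(2^jt)$, $j\geq0$, be Littlewood--Paley kernels. Then $a(\psi_j*z)=DG_j+R_j$, where $\|G_j\|_{L^2}\leq K2^{-j}\|\psi_j*h\|_{L^2}$ and
\[
R_j(t)=\int\psi_j(\tau)[a(t)-a(t-\tau)]z(t-\tau)\,d\tau.
\]
By \eqref{a}, $\|a-a(\cdot-\tau)\|_{L^{2,4}}\leq N|\tau|^{3/4}$. Also $\|z\|_{L^{\infty,4}}\leq K$, so $\|R_j\|_{L^2}\leq K2^{-3j/4}$. Inequality \eqref{interp} with $\ell=2^{-j/2}X$ gives
\[
2^{j/2}\|\psi_j*z\|_{L^2}\leq K\big(\|\psi_j*Dz\|_{L^2}+\|\psi_j*h\|_{L^2}+2^{-j/4}\big).
\]
Summing the squares proves the claim for $z$. The case $a=1$ gives it for $w$.

Since $Y$ is independent of $t$ and vanishes at $x=0,X$, the equation $Ds=D_tw$ and the Plancherel theorem in $t$ imply
\[
\Big|\int_{\Om\times\mathbb R}sD(Yz)\Big|\leq K\|Y\|_\infty\|w\|_{H^{1/2}(\mathbb R;L^2)}\|z\|_{H^{1/2}(\mathbb R;L^2)}\leq K.
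\]

3. It remains to bound the contributions of $(-1,0)$ and $(T,T+1)$; we use the classical paraproduct argument. Count time from the endpoint, so that, without the cut-offs, $w=e^{tD^2}w^0$ and $z=e^{ta^{-1}D^2}z^0$ with $\|w^0\|_2+\|z^0\|_2\leq K$. By self-adjointness,
\[
\int_\Om Dw(t)\,D(Yz(t))\,dx=\int_\Om Dw(t/2)\,De^{tD^2/2}(Yz(t))\,dx.
\]
Thus we need to bound the last factor in $L^2(Q_1)$. After the even $2X$--periodic extension in $x$, the operator $De^{tD^2/2}$ is the convolution with the derivative $\gamma_t$ of a Gaussian. As $\int|x\gamma_t(x)|\,dx=1$,
\[
\|\gamma_t*(Yz)-z\,(\gamma_t*Y)\|_2\leq K\|Y\|_\infty\|Dz\|_2.
\]
Next, $|\gamma_t*Y|^2dx\,dt$ is a Carleson measure for the boxes of size $\ell\times\ell^2$, with the constant $K\|Y\|_\infty^2$ \cite[Ch.~IV, \S4]{St}. By \eqref{gauss}, $z^*(x)=\sup\{|z(x',t)|:x'\in\Om,\ |x-x'|<\sqrt t<1\}$ is at most $K$ times the Hardy--Littlewood maximal function of $z^0$. The Carleson inequality \cite[Ch.~II, \S2]{St} now gives $\int_{Q_1}z^2|\gamma_t*Y|^2\leq K\|z^*\|_{L^2(\mathbb R)}^2\leq K$.
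\end{proof}

For Theorem \ref{T2} we need bounds that are pointwise in time. Fix $0<T_0\leq1$ and $\bar p\in[1,\infty]$. For $1\leq p\leq\bar p$, put
\begin{gather*}
\|y\|_{p,t}=\max_{p\leq q\leq\bar p}t^{(1/p-1/q)/2}\|y\|_q,\qquad |F|_{0,p}=\int_0^{T_0}\|F\|_p\,dt+\operatorname*{ess\,sup}_{0<t<T_0}t\|F(t)\|_{p,t},\\
|F|_{1,p}=\sup t^{1/2}\Big[\|F(t)\|_{p,t}+\big(\tfrac t{t-\tau}\big)^{1/4}\|F(t)-F(\tau)\|_{p,t}\Big],\\
|F|_{2,p}=\sup\Big[\|F(t)\|_{p,t}+\big(\tfrac t{t-\tau}\big)^{3/4}\|F(t)-F(\tau)\|_{p,t}\Big].
\end{gather*}
The suprema are taken over $0<t/2\leq\tau<t\leq T_0$, and the maximum is attained at $q=p$ or $q=\bar p$. An asterisk on a norm marks the choice $\bar p=\infty$. If $1\geq1/q\geq1/p+1/c$, the H\"older inequality gives
\begin{equation}\label{prod}
\begin{gathered}
\|yz\|_{q,t}\leq K\|y\|_{p,t}\|z\|^*_{c,t},\qquad |FG|_{i,q}\leq K|F|_{2,p}|G|^*_{i,c}\ \ (i=1,2),\\
|FG|_{1,q}\leq K|F|_{1,p}|t^{-1/2}G|^*_{1,c}\leq K|F|_{1,p}|G|^*_{2,c}.
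\end{gathered}
\end{equation}
Directly from the definitions,
\begin{equation}\label{emb}
|F|_{1,q}\leq T_0^{(1-1/p+1/q)/2}|F|_{2,p},\qquad p\leq q\leq\bar p.
\end{equation}
In bounds for these norms, $K$ is independent of $T_0$. The next result is a variant of the maximal H\"older regularity for analytic semigroups, cf.\ \cite{Lu}.

\begin{proposition}\label{P2}
Let $a(x)$, $\vk(x)$ and $V$ be as in \eqref{gauss}, $v^0\in L^2(\Om)$ and $F_i\in L^{2,1}(Q_{T_0})$. Let $v\in L^1(0,T_0;V)$ satisfy, with test functions from $V$,
\[
D_t(av-F_2)=D(\vk Dv+F_1)+F_0,\qquad(av-F_2)|_{t=0}=v^0.
\]
Then $|v|_{2,p}+|Dv|_{1,p}\leq K\big(\|v^0\|_p+|F_0|_{0,p}+|F_1|_{1,p}+|F_2|_{2,p}\big)$.
\end{proposition}
\begin{proof}
Let the sum in brackets equal 1. Testing with the eigenfunctions of $A$ gives
\[
v=P_tv^0+P*F_0+(PD)*F_1+D_t(P*F_2),
\]
with convolutions in time. Fix $t\leq T_0$. Let $\chi$ vanish on $[0,t/8]$, equal 1 on $[t/4,t]$ and be linear in between. Write $v=v'+v''$, where $v'$ corresponds to $v^0$ and $(1-\chi)F_i$, and $v''$ to $\chi F_i$. By \eqref{semi}, $\|D_t^nD^iv'\|_{p,t}\leq Kt^{-n-i/2}$ on $[t/2,t]$ for $n,i\in\{0,1\}$, which is sufficient.

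Fix $q\in[p,\bar p]$ and put $H=t^{-3/4-(1/p-1/q)/2}$. The functions $G_1=\chi F_1$ and $G_2=\chi F_2+I_t(\chi F_0)$, extended by zero to negative times, are H\"older continuous on $(-\infty,t]$ in $L^q(\Om)$. Their exponents are $\alpha=1/4$ and $3/4$, and their constants are at most $KH$. Both $v''$ and $Dv''$ are sums of two terms $\Psi=D_t(\cK*G)$, where by \eqref{semi} $\|\cK^{(n)}(s)\|_{L^q\to L^q}\leq Ks^{\beta-n}$, $n\leq2$. For $v''$, the kernels are $I_t(PD)$ and $P$, so $(\alpha,\beta)=(\frac14,\frac12),(\frac34,0)$. For $Dv''$, we have $(\alpha,\beta)=(\frac14,0),(\frac34,-\frac12)$.

Integration by parts gives $\Psi(\tau)=\cK(t)G(\tau)+\int_0^t\cK'(s)[G(\tau-s)-G(\tau)]\,ds$. Hence, for $0\leq\tau<\tau+h\leq t$ and $\tilde G=G-G(\tau)$,
\begin{gather*}
\Psi(\tau+h)-\Psi(\tau)=\cK(2h)\tilde G(\tau+h)+\int_0^{2h}\cK'(s)[G(\tau+h-s)-G(\tau+h)]\,ds\\
-\int_0^h\cK'(s)\tilde G(\tau-s)\,ds+\int_h^t[\cK'(s+h)-\cK'(s)]\tilde G(\tau-s)\,ds+[\cK(t+h)-\cK(t)]G(\tau).
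\end{gather*}
Since $0<\alpha+\beta<1$, each term is at most $KHh^{\alpha+\beta}$ in $L^q(\Om)$. Together with $\Psi(0)=0$, this gives the required bounds for $v''$ and $Dv''$.
\end{proof}

\section{\normalsize\bf The IBVPs for the Navier-Stokes equations and a two-sided bound for the difference of solutions}

In the Lagrangian mass coordinates, problem $\mathcal P_m$, $m=1,2,3$, reads
\begin{gather*}
D_t\eta=Du,\quad D_tu=D\s+g[x_e],\quad c_VD_t\theta=D\pi+\s Du+f[x_e],\quad D_tx_e=u,\\
\eta\s=\nu Du-k\theta,\qquad\eta\pi=\lambda D\theta\quad\text{in }Q,\\
(\eta,u,\theta,x_e)|_{t=0}=(\eta^0,u^0,\theta^0,I\eta^0),\\
u|_{x=\alpha}=u_\alpha\ \ (\alpha\in\G_m),\quad\s|_{x=\alpha}=-p_\alpha\ \ (\alpha\in\G_m'),\quad\pi|_{x=\alpha}=\pi_\alpha\ \ (\alpha=0,X).
\end{gather*}
Here $\eta,\theta>0$, the constants $\nu,k,c_V,\lambda$ are positive, and $g[x_e](x,t)=g(x_e(x,t),x,t)$. We put $\mu=\lambda/c_V$ and $e=\frac12u^2+c_V\theta$. The boundary data form the pairs $\mathbf u_b,\mathbf p_b,\bm\pi_b$, whose unused components are zero. As in \cite{Z}, we assume the following.

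\smallskip
$(C_1)$ $N^{-1}\leq\eta^0\leq N$, $\theta^0>0$ and $\|u^0\|_\infty+\|\theta^0\|_2+\|\ln\theta^0\|_1\leq N$.

$(C_2)$ The measurable functions $g,f$ of $(\chi,x,t)$ satisfy $|g|\leq\bar g(x,t)$ and $0\leq f\leq\bar f(x,t)$, with $\|\bar g\|_{L^2(Q)}+\|\bar f\|_{L^{2,1}(Q)}\leq N$. For every $R>1$, $|D_\chi g|+|D_\chi f|\leq l_R(x,t)$ for $|\chi|\leq R$, with $\|l_R\|_{L^1(Q)}\leq C_0(R)$.

$(C_3)$ $\|\mathbf u_b\|_{W^{1,1}(0,T)}+\|\mathbf p_b\|_{W^{1,1}(0,T)}+\|\bm\pi_b\|_{L^{4/3}(0,T)}\leq N$.

\smallskip
We consider weak solutions such that
\begin{equation}\label{sol}
K^{-1}\leq\eta\leq K,\qquad\|u\|_{L^\infty(Q)}+\|u\|_{V_2(Q)}+\|\theta\|_{V_2(Q)}\leq K;
\end{equation}
the equations for $u$ and $\theta$ are understood through the usual integral identities. Such solutions exist under the further conditions on the boundary data listed in \cite[Section~3]{Z}, see \cite{AZ97,AZ99}. We do not use those conditions otherwise.

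Put $\Phi=I_t\s$ and $B=e^{\Phi/\nu}$. The equation $\nu D_t\eta=\s\eta+k\theta$ yields the classical formulas \cite{KS}
\begin{equation}\label{Kaz}
\Phi=\nu\ln(\eta/\eta^0)-kI_t(\theta/\eta),\qquad\eta=B\big[\eta^0+\tfrac k\nu I_t(\theta/B)\big].
\end{equation}
Also $D\Phi=u-u^0-I_tg[x_e]$. Therefore
\begin{equation}\label{B}
K^{-1}\leq B\leq K,\qquad\|DB\|_{L^{2,\infty}(Q)}+\|D_tB\|_{L^2(Q)}\leq K.
\end{equation}

Hats mark the data and the solution of a second problem of the same type. We write $\de y=\hat y-y$ and $\bar u=\frac12(u+\hu)$, and split the difference of specific volumes as
\[
\de\eta=B\xi+r,\qquad\xi:=\de\eta^0.
\]
By \eqref{Kaz}, $r=(\het/\hat B)\de B+\frac k\nu BI_t\de(\theta/B)$. Thus, for some function $\omega$,
\begin{equation}\label{r}
|r-\omega\de\Phi|\leq KI_t\big(|\de\theta|+\theta|\de\Phi|\big),\qquad K^{-1}\leq\omega\leq K.
\end{equation}

Let $u_\G$ equal $(1-\frac xX)u_0+\frac xXu_X$, $u_X$ and $0$ for $m=1,2,3$, respectively. Let $\s_\G$ equal $0$, $-p_0$ and $-(1-\frac xX)p_0-\frac xXp_X$. Put $w=u-u_\G$ and $E=\frac12w^2+c_V\theta$, with the initial value $E^0$. Take any decomposition $(\hat g-g)[\hx_e]=g_1+g_2$ in $L^1(Q)$ and define
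\begin{align*}
\De_0={}&\|\de\eta^0\|_{-1,\infty}+\|\de u^0\|_{-1,2;m}+\|\de E^0\|_{-1,2},\\
\De_1={}&\|\de\mathbf u_b\|_{W^{1,1}(0,T)}+\|\de\mathbf p_b\|_{L^1(0,T)}+\|\de\bm\pi_b\|_{L^1(0,T)}+\|g_1\|_{L^1(Q)}\\
&+\|\II mg_2\|_{L^2(Q)}+\|\lan g_2\ran_m\|_{L^1(0,T)}+\|(\hat f-f)[\hx_e]\|_{\cY'}.
\end{align*}
The spaces $\cY_m$ are now built with $a=\het$, and $\cY'$ is dual to $\{y\in\cY_3(T):y(T)=0\}$. In particular, $\|F\|_{\cY'}\leq K\int_0^T\|F\|_{-1,2}\,dt$. Our first main result is the following.

\begin{theorem}\label{T1}
Let both problems satisfy $(C_1)$--$(C_3)$, let their solutions satisfy \eqref{sol}, and let $\|\hat{\mathbf u}_b\|_{H^1(0,T)}\leq N$. Then
\begin{gather}
\|\de x_e\|_{L^\infty(Q)}+\|\de u\|_{L^2(Q)}+\|\de\theta\|_{L^2(Q)}\nonumber\\
+\sup_{0\leq t\leq T}\big(\|\de\eta-B\de\eta^0\|_2+\|\de u\|_{-1,2;m}+\|I_t\de\s\|_2\big)\leq K(\De_0+\De_1).\label{up}
\end{gather}
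Conversely,
\begin{equation}\label{low}
\De_0\leq K\big(\|\de x_e\|_{L^\infty(Q)}+\|\de u\|_{L^2(Q)}+\|\de\theta\|_{L^2(Q)}+\De_1\big).
\end{equation}
\end{theorem}

\begin{rem}\label{R1}
1. Since $E=e-uu_\G+\frac12u_\G^2$, we have $\De_0\leq K(\|\de\eta^0\|_{-1,\infty}+\|\de u^0\|_{-1,2}+\|\de e^0\|_{-1,2}+\De_1)$.

2. For $m=1$, the function $u_\G|_{t=0}$ in \cite{Z} is linear in $I\eta^0$ rather than in $x$. The two choices differ by a Lipschitz function vanishing at $x=0,X$, and they give equivalent sums $\De_0+\De_1$. As $\|\xi\|_{-1,\infty}\leq K\|\xi\|_2$, bound \eqref{up} implies that of \cite[Theorem~1]{Z} for two solutions of the Navier-Stokes system. That theorem also admits residual terms in the second system, which serve there to treat an oscillating $\eta^0$. We neither need nor include them.
\end{rem}

\begin{proof}
Testing the momentum equation with multiples of $w$, as in \cite{Z}, we get
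\begin{gather*}
D_tw=D(\s-\s_\G)+G,\qquad G=g[x_e]-D_tu_\G+D\s_\G,\\
D_tE=D(S-\s_\G w)+H,\qquad S=\pi+\s w,\quad H=\s_\G Du+\s Du_\G+Gw+f[x_e];
\end{gather*}
here $\s_\G Du_\G=0$ has been used. Moreover, $w=0$ on $\G_m$ and, in the weak sense, $\s-\s_\G=0$ on $\G_m'$ and $S-\s_\G w=\pi_\alpha$ at $x=\alpha$. By \eqref{sol},
\begin{equation}\label{ESH}
\|E\|_{V_2(Q)}+\|\s\|_{L^2(Q)}+\|S\|_{L^2(Q)}+\|H-D(\s_\G w)\|_{L^{2,1}(Q)}\leq K.
\end{equation}

Let $v=\de w$, $v^0=v|_{t=0}$ and $l=l_R$, where $R$ bounds $|x_e|$ and $|\hx_e|$. The function $\beta=1+\|\s\|_2^2+\|S\|_2^2+\|\theta\|_\infty+\|l\|_1$ is bounded in $L^1(0,T)$. Put
\begin{gather*}
\mathcal R(t)=\sup_{[0,t]}\big(\|r\|_2+\|\de\Phi\|_2+\|\de x_e\|_\infty\big),\qquad
\Lambda_0(t)=\|\xi\|_{-1,\infty}+\De_1+\|\de\theta\|_{L^{2,1}(Q_t)},\\
\Lambda=\Lambda_0+I_t\big(\|l\|_1\|\de x_e\|_\infty\big),\qquad
L=\Lambda_0+\|v^0\|_{-1,2;m}+\big(I_t(\beta\mathcal R^2)\big)^{1/2}.
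\end{gather*}
Then $\Lambda\leq KL$. By $(C_2)$, and by \eqref{prim} applied to $g_2$,
\begin{equation}\label{G}
\Big|\int_{Q_t}\psi\,\de G\Big|\leq K\Lambda(t)\big(\|\psi\|_{L^\infty(Q_t)}+\|D\psi\|_{L^2(Q_t)}\big)\quad\text{if }\psi|_{\G_m}=0.
\end{equation}

1. We begin with the velocity. We have
\[
\het\,\de(\s-\s_\G)=\nu Dv-\s\de\eta+\phi_1,\qquad\phi_1=-k\de\theta+\nu D\de u_\G-\het\de\s_\G.
\]
Test the equation for $v$ with $y\in\cY_m(t)$. Since $Dy=\het z$ and $vz=0$ at $x=0,X$,
\begin{equation}\label{id1}
\int_\Om vy\,dx\Big|_0^t-\int_{Q_t}v(D_ty+\nu Dz)=J_1(y):=\int_{Q_t}\big[\xi\s Bz+(r\s-\phi_1)z+y\de G\big].
\end{equation}
By \eqref{B}, $\|Bz\|_{V_2(Q_t)}\leq K\|y\|_\cY$. Moreover,
\[
D_t(\het Bz)=Dh,\qquad h=BD_ty+I(Dy\,D_tB-DB\,D_ty),\qquad\|h\|_{L^2(Q_t)}\leq K\|y\|_\cY.
\]
Apply Proposition \ref{P1} to this equation and $D_tu=D\s+g[x_e]$. It bounds the first term of $J_1$ by $K\|\xi\|_{-1,\infty}\|y\|_\cY$. With \eqref{G}, we obtain
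\begin{equation}\label{J1}
|J_1(y)|\leq K\Lambda(t)\|y\|_\cY+\big(I_t(\beta\mathcal R^2)\big)^{1/2}\|z\|_{L^{\infty,2}(Q_t)}.
\end{equation}
Choose $y$ from the backward problem of Lemma \ref{L1}, with arbitrary $h$ and $\vp$. This gives
\begin{equation}\label{v}
\|v\|_{L^2(Q_t)}+\|v(t)\|_{-1,2;m}\leq KL(t).
\end{equation}

2. We turn to $\mathcal R$. The function $\de\Phi-I_t\de\s_\G$ vanishes on $\G_m'$ and has the derivative $v-v^0-I_t\de G$. Hence \eqref{G} and \eqref{v} bound $\|\de\Phi\|_2$ by $KL$ for $m=2,3$, and $\|\de\Phi-\lan\de\Phi\ran\|_2$ for $m=1$.

By \eqref{mult} and \eqref{B}, $\|B\xi\|_{-1,\infty}\leq K\|\xi\|_{-1,\infty}$. For $m=1$, the formula $\lan\de\eta\ran=\lan\xi\ran+X^{-1}I_t(\de u_X-\de u_0)$ thus gives $|\lan r\ran|\leq KL$. Then \eqref{r} gives $|\lan\omega\de\Phi\ran|\leq KL$, and so $|\lan\de\Phi\ran|\leq KL$.

Therefore $\|\de\Phi\|_2\leq KL$ for all $m$, and $\|r\|_2\leq KL$ by \eqref{r}. Finally, $D\de x_e=B\xi+r$ and $\lan\de x_e\ran=\lan I\xi\ran+I_t\lan\de u\ran$. Thus $\mathcal R\leq KL$. Squaring and applying the Gronwall lemma, we find
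\begin{equation}\label{RL}
\mathcal R(t)+L(t)\leq K\big(\Lambda_0(t)+\|v^0\|_{-1,2;m}\big).
\end{equation}

3. Now we treat the energy. From $\eta S=\mu DE+(\nu-\mu)wDw+(\nu Du_\G-k\theta)w$ we get, with $\bar w=\frac12(w+\hat w)$,
\begin{gather*}
\het\,\de(S-\s_\G w)=\mu D\de E+(\nu-\mu)D(\bar wv)-S\de\eta+\phi_2,\\
\phi_2=\de[(\nu Du_\G-k\theta)w]-\het\de(\s_\G w),\qquad|\phi_2|\leq K\big((1+\theta)|v|+|\de\theta|+|\de\mathbf u_b|+|\de\mathbf p_b|\big).
\end{gather*}
For $y\in\cY_3(t)$ with $y(t)=0$, it follows that
\begin{gather}
-\int_\Om\de E^0y(0)\,dx-\int_{Q_t}\de E\,(D_ty+\mu Dz)=J_2(y),\label{id2}\\
J_2(y):=\int_{Q_t}\big[\xi SBz+(rS-\phi_2)z+(\nu-\mu)\bar wvDz+y\de H\big]+I_t\big(\de\pi_Xy|_{x=X}-\de\pi_0y|_{x=0}\big).\nonumber
\end{gather}
We claim that $|J_2(y)|\leq KL(t)$ for $\|y\|_\cY\leq1$. The first term is bounded by Proposition \ref{P1} and \eqref{ESH}, and $rSz$ as in \eqref{J1}. For $\phi_2z$ and $\bar wvDz$, use \eqref{v} and $\|\theta z\|_{L^2}\leq\|\theta\|_{L^{2,\infty}}\|z\|_{L^{\infty,2}}\leq K$. The boundary term is at most $K\De_1$. Since $D\de u=\nu^{-1}\xi\s B+D_tr$, we have
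\[
\de H=\nu^{-1}\s_\G\xi\s B+\big(\s_\G D_tr+Du_\G D_t\de\Phi\big)+\de\s_\G D\hu+\big(\hat\s D\de u_\G+\hat Gv+w\de G+\de(f[x_e])\big).
\]
We multiply these four groups by $y$ and integrate them in turn.

(a) The function $\s_\G$ is a sum of terms $\ell(x)p_\alpha(t)$ with affine $\ell$. The function $\ell By$ is bounded in $V_2$, and its time derivative in $L^2$. So Proposition \ref{P1} with $a=1$ gives $|\int_\tau^t\!\int_\Om\xi\s\ell By|\leq K\|\xi\|_{-1,\infty}$ for all $\tau<t$. Now use $p_\alpha=p_\alpha(0)+I_tD_tp_\alpha$ and the Fubini theorem.

(b) Integrate by parts in $t$. As $D_t(\s_\G y)$ and $D_t(yDu_\G)$ are bounded in $L^{2,1}$, we get at most $K\mathcal R(t)\leq KL(t)$.

(c) Integrate by parts in $x$. As $|\hu|\leq K$ and $\|Dy\|_{L^{2,\infty}}\leq K$, we get at most $K\De_1$.

(d) Use $\|\hat G\|_{L^2(Q)}\leq K$, bound \eqref{G} with $\psi=wy$, condition $(C_2)$ and the definition of $\cY'$, extending $y$ by zero.

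The claim is proved. Lemma \ref{L1}, the formula $c_V\de\theta=\de E-\bar wv$ and \eqref{RL} now give
\[
\Theta\leq K(\De_0+\De_1+\Theta_1),\qquad\Theta(t):=\|\de\theta\|_{L^2(Q_t)},\quad\Theta_1(t):=\|\de\theta\|_{L^{2,1}(Q_t)}.
\]
Since $\Theta_1^2=2I_t(\Theta_1\Theta_1')\leq K\Theta\,(I_t\Theta^2)^{1/2}$, the Gronwall lemma yields $\Theta(T)\leq K(\De_0+\De_1)$. With \eqref{v} and \eqref{RL}, this proves \eqref{up}.

4. Let $M$ be the sum in brackets in \eqref{low}. As $\de x_e|_{t=0}=I\xi$, we have $\|\xi\|_{-1,\infty}\leq\Lambda(T)\leq KM$. Let $y_0$ solve the forward problem of Lemma \ref{L1} in $Q$, with $h=0$ and $\|\vp\|_{H^1}\leq1$. Put $y(\tau)=(1-\tau/t)y_0(\tau)$. Then $\|y\|_\cY\leq Kt^{-1/2}$, whereas $\|z\|_{L^{\infty,2}(Q_t)}\leq Kt^{1/4}$ by the imbedding $V_2\subset L^{\infty,4}$. From \eqref{id1}, \eqref{J1} and \eqref{RL},
\[
\|v^0\|_{-1,2;m}\leq Kt^{-1/2}M+Kt^{1/4}\big(M+\|v^0\|_{-1,2;m}\big).
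\]
Fixing a small $t$, we obtain $\|v^0\|_{-1,2;m}\leq KM$ and thus $L(T)\leq KM$. The same test functions, taken from $\cY_3(T)$ and inserted in \eqref{id2}, give $\|\de E^0\|_{-1,2}\leq KM$. This proves \eqref{low}.
\end{proof}

\section{\normalsize\bf Finite energy data and the exact range of negative norms}

In this section, $(C_1)$--$(C_3)$ are replaced by the following condition, where $1\leq b\leq\infty$.

\smallskip
$(E_b)$ The boundary data vanish, $f\geq0$, $|g|+f+|D_\chi g|+|D_\chi f|\leq N$, and
\[
N^{-1}\leq\eta^0\leq N,\qquad\theta^0>0,\qquad\|e^0\|_b+\|\ln\theta^0\|_1\leq N.
\]

We use three known facts, which hold already for $b=1$.

(i) Problem $\mathcal P_m$ has a unique weak solution \cite{AZ97,ZA97}, and
\begin{equation}\label{en}
K^{-1}\leq\eta\leq K,\qquad\|u\|_{V_2(Q)}+\|\theta\|_{L^{1,\infty}(Q)}+\|\theta\|_{L^{\infty,1}(Q)}\leq K.
\end{equation}
In particular, \eqref{Kaz}--\eqref{r} remain valid.

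(ii) If $(u^0,\theta^0)$ converge in $L^2(\Om)\times L^1(\Om)$, with $N$ and the other data fixed, then the solutions converge, at least in $L^1(Q)$ \cite{ZA97}.

(iii) If $u^0,\theta^0\in H^1(\Om)$ and $u^0|_{\G_m}=0$, the solution is \emph{almost strong}: $D_tu,D_t\theta\in L^2(Q)$ and $\s,\pi\in V_2(Q)$ \cite[Theorem~4.2]{AZ99}.

For two problems and $q_1,q_2,q_3\in[1,\infty]$, put
\begin{gather*}
d(t)=\|\de\eta(t)\|_{-1,q_1}+\|\de u(t)\|_{-1,q_2;m}+\|\de e(t)\|_{-1,q_3},\\
\De=d(0)+\|I((\hat g-g)[\hx_e])\|_{L^\infty(Q)}+\|I((\hat f-f)[\hx_e])\|_{L^\infty(Q)}.
\end{gather*}
Here is our second main result.

\begin{theorem}\label{T2}
1. Let both problems satisfy $(E_b)$ and let \eqref{range} hold. Then, for $0<t\leq T$,
\begin{gather}
d(t)\leq K\De,\label{d}\\
\|\de\eta-B\de\eta^0\|_{q_3}+\|I_t\de\s\|_{q_2}+t^{1/2}\big(\|\de u\|_{q_2}+\|\de\theta\|_{q_3}\big)\leq K\De,\label{sm}\\
t^{(1+1/q_2-1/q_1)/2}\|\de u\|_{q_1}+t^{(1+1/q_3-1/q_1)/2}\|\de\theta\|_{q_1}\leq K\De.\label{sm2}
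\end{gather}

2. If \eqref{range} is violated and $N$ is large enough, then \eqref{d} and \eqref{sm} cannot both hold with a uniform $K$, even for smooth data and zero free terms. If $\nu\ne\lambda/c_V$, then \eqref{d} itself fails.
\end{theorem}

\begin{rem}
For $b=1$, the only admissible triple is $(q_1,q_2,q_3)=(\infty,2,1)$. The corresponding norm lies exactly one derivative below the energy space $L^\infty\times L^2\times L^1$. For bounded data, all $q_1\geq q_2\geq q_3$ are admissible. In particular, the flow is then Lipschitz continuous in $H^{-1}\times H^{-1}\times H^{-1}$.
\end{rem}

We first bound one solution. Now $S=\pi+\s u$ vanishes at $x=0,X$, and
\begin{equation}\label{e}
D_te=DS+ug[x_e]+f[x_e],\qquad\eta S=\mu De+(\nu-\mu)uDu-k\theta u.
\end{equation}

\begin{lemma}\label{L2}
Under $(E_b)$, there is $T_*\geq K^{-1}$ such that almost strong solutions satisfy, for $T_0\leq T_*$,
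\[
|u|^*_{2,2b}+|Du|^*_{1,2b}+|\s|^*_{1,2b}+|e|^*_{2,b}+|De|^*_{1,b}+|S|^*_{1,b}\leq K,\qquad|\eta-\eta^0|^*_{2,\infty}\leq KT_0^{1/4}.
\]
The same holds with any $t_0\in[0,T)$ as the initial time, on $(t_0,t_0+T_0)\cap(0,T)$.
\end{lemma}
\begin{proof}
We omit the asterisks.

1. We begin with time-weighted energy bounds in the manner of \cite{KS,H92}. Test \eqref{e} with $e$ and the momentum equation with $u^3$. For $Z=1+\|e\|_2^2+K_1\|u\|_4^4$ with a large $K_1$, we get
\[
Z'+K^{-1}\big(\|De\|_2^2+\|uDu\|_2^2\big)\leq K(1+\|u\|_\infty^2)Z.
\]
By \eqref{en}, $Z$ and $\|u\|_\infty^2$ are bounded in $L^1(0,T)$. Multiplying by $t$ and using the Gronwall lemma gives $\|\sqrt t\,\theta\|_{V_2(Q)}\leq K$. Next, test the equation
\[
D_t(\eta\s)=\nu D(D\s+g[x_e])-\tfrac k{c_V}(D\pi+\s Du+f[x_e])
\]
with $\s$; this is justified by mollification in $t$. There are no boundary terms, since $u=0$ on $\G_m$, $\s=0$ on $\G_m'$ and $\pi=0$ at both ends. Bounding $\|\s^2Du\|_1$ as in Lemma \ref{L1}, we find
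\[
\frac d{dt}\int_\Om\eta\s^2dx+\nu\|D\s\|_2^2\leq K(1+\|Du\|_2^2)\|\s\|_2^2+K(1+\|\pi\|_2^2).
\]
Hence $\|\sqrt t\,\s\|_{V_2(Q)}\leq K$. So $\sqrt t\,Du$ is bounded in $L^{2,\infty}\cap L^{\infty,4}$, and $\sqrt t\,D_tu$ in $L^2(Q)$. Using $D_t\eta=Du$ and $\|y\|_\infty^2\leq K\|y\|_2\|y\|_{H^1}$, we obtain
\begin{equation}\label{hol}
\|\eta(t)-\eta(\tau)\|_\infty\leq Kt^{-1/2}(t-\tau)^{3/4}\ \ (0\leq\tau<t),\qquad|t^{-1/2}u|_{1,2}+|u|_{1,\infty}\leq K.
\end{equation}
This proves the bound for $\eta-\eta^0$, and the same bound for $1/\eta-1/\eta^0$.

2. Apply Proposition \ref{P2} to the equations for $u$ and $e$, with $a=1$ and $\vk=\nu/\eta^0$ or $\mu/\eta^0$. For small $T_0$, the terms containing $1/\eta-1/\eta^0$ are absorbed. This is legitimate, because successive approximations with respect to them converge both in $V_2$ and in the norms of the proposition. Thus
\begin{align*}
\mathcal U_p&:=|u|_{2,p}+|Du|_{1,p}\leq K(1+\|u^0\|_p+|\theta|_{1,p}),\\
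\mathcal E_p&:=|e|_{2,p}+|De|_{1,p}\leq K(1+\|e^0\|_p+|uDu|_{1,p}+|u\theta|_{1,p}).
\end{align*}
By (iii), $\theta$ is $\frac14$--H\"older continuous in $t$ with values in $L^\infty(\Om)$. So $\mathcal U_\infty$, and then $\mathcal E_\infty$, are finite. By \eqref{prod}, \eqref{emb} and \eqref{hol},
\[
|\theta|_{1,2}\leq K(1+T_0^{1/4}\mathcal E_1),\qquad\mathcal E_1\leq K(1+\mathcal U_2+|\theta|_{1,2}).
\]
Therefore $\mathcal U_2+\mathcal E_1\leq K$ for $T_0\leq T_*$, with a small $T_*$. Then $|\theta|_{1,\infty}\leq|\theta|_{2,1}\leq K$. This gives $\mathcal U_{2b}\leq K$, next $\mathcal E_b\leq K$, and finally the bounds for $\s$ and $S$.

For $b=1$ we have used only \eqref{en}, so the initial time is arbitrary. In particular, $\|e(t)\|_\infty\leq K$ for $t\geq T_*$. Hence $\|e(t)\|_b\leq K$ on $[0,T]$, and the last assertion follows for every $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
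1. In Item 1, we may assume both solutions almost strong. Indeed, cut off and mollify $u^0$, and mollify the even extension of $\theta^0$. Condition $(E_b)$ persists with a larger $N$ (use the Jensen inequality for $\ln\theta^0$). The quantity $d(0)$ converges, since $u^0$ and $e^0$ converge in $L^1(\Om)$. The other terms of $\De$ converge because the $\hx_e$ converge uniformly, being equicontinuous by \eqref{en}. By (ii), the bounds pass to the limit.

We derive equations for the primitives of the differences. Put $Y=\II3\xi+I_t\de u$. Then
\[
D_tY=\de u,\qquad\de\eta=DY+\lan\xi\ran,\qquad\de x_e=Y+x\lan\xi\ran,\qquad Y|_{\G_m}=0.
\]
Write the momentum and energy equations as $D_tw=Ds+F$, where now
\[
(w,s,F,n)=(u,\s,g[x_e],m)\quad\text{or}\quad(e,S,ug[x_e]+f[x_e],3).
\]
In each case, define $W=W_u$ or $W_e$ by
\[
W=\II n\de w^0+I_t(\de s+\II n\de F).
\]
Then $W|_{\G_n'}=0$, $DW=\de w-\lan\de w\ran_n$ and $D_t\lan\de w\ran_n=\lan\de F\ran_n$. Since $c_V\de\theta=DW_e+\lan\de e\ran-\bar u\de u$, we have $\de(\eta s)=D(cDW+R_1)+R_0$, where
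\begin{align*}
c&=\nu,&R_1&=-\tfrac k{c_V}W_e,&R_0&=\tfrac k{c_V}(\bar u\de u-\lan\de e\ran)&&\text{for }w=u,\\
c&=\mu,&R_1&=(\nu-\mu)\bar u\de u,&R_0&=-k(\hu\de\theta+\theta\de u)&&\text{for }w=e.
\end{align*}
On the other hand, $\de(\eta s)=\het\de s+sDY+\lan\xi\ran s$. The balance law removes the derivative from $Y$:
\[
sDY=D(Ys)-D_t(Yw)+w\de u+YF.
\]
Consequently,
\begin{gather}
D_t(\het^0W-F_2)=D(cDW+F_1)+F_0,\label{W}\\
F_2=(\het^0-\het)W+Yw,\qquad F_1=R_1-Ys,\nonumber\\
F_0=R_0+WD\hu-w\de u-YF-\lan\xi\ran s+\het\II n\de F.\nonumber
\end{gather}
The flux $cDW+F_1$ vanishes on $\G_n$. Thus Proposition \ref{P2} applies with $V=\{\vp\in H^1:\vp|_{\G_n'}=0\}$.

2. Take $\bar p=q_1$; by \eqref{range}, $q_3\leq q_2\leq q_1$. Put
\[
M_\eta=|Y|_{2,q_1},\qquad M_u=|W_u|_{2,q_2}+|\de u|_{1,q_2},\qquad M_e=|W_e|_{2,q_3}+|\de e|_{1,q_3}.
\]
Their sum $M$ is finite, since $\mathcal U_\infty,\mathcal E_\infty<\infty$. By Lemma \ref{L2}, both solutions satisfy
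\[
\|u\|_\infty+\|e\|^*_{2b,t}\leq Kt^{-1/4},\qquad\|Du\|_\infty\leq Kt^{-3/4},\qquad\|u\|_{W^{1,1}}\leq Kt^{-1/2}.
\]
The Lipschitz continuity of $g,f$ and \eqref{mult} then give $\|\de F\|_{-1,\infty}\leq Kt^{-1/2}(\De+M)$. Hence $|\lan\de w\ran_n|_{2,q_1}\leq K(\De+T_0^{1/2}M)$.

Conditions \eqref{range} are precisely those needed to apply \eqref{prod}. With Lemma \ref{L2}, they give
\[
|Yu|_{2,q_2}+|Y\s|_{1,q_2}+|Ye|_{2,q_3}+|YS|_{1,q_3}\leq KM_\eta,\qquad|\bar u\de u|_{1,q_3}\leq KM_u.
\]
They also give $|\de\theta|_{1,q_3}\leq KM$ and $\|e\de u\|_{q_3,t}\leq Kt^{-3/4}M$. Let $q=q_2$ for $w=u$ and $q=q_3$ for $w=e$. Collecting these bounds and using $0<c_V\theta\leq e$, we get
\[
\|F_0\|_{q,t}\leq Kt^{-3/4}(\De+M),\qquad|(\het^0-\het)W|_{2,q}\leq KT_0^{1/4}M,\qquad\|(\het W-Yw)|_{t=0}\|_q\leq K\De.
\]
Put $\epsilon_1=\frac12(1-\frac1{q_2}+\frac1{q_1})$ and $\epsilon_2=\frac12(1-\frac1{q_3}+\frac1{q_2})$. Proposition \ref{P2}, applied to \eqref{W}, and \eqref{emb} yield
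\begin{align}
M_u&\leq K\big(\De+M_\eta+T_0^{\epsilon_2}M_e+T_0^{1/4}M\big),\label{Mu}\\
M_e&\leq K\big(\De+M_\eta+M_u+T_0^{1/4}M\big).\label{Me}
\end{align}

Suppose that $\epsilon_1,\epsilon_2>0$. Since $\|D_tY\|_{q_1}\leq t^{\epsilon_1-1}M_u$, we have $M_\eta\leq K(\De+T_0^{\epsilon_1}M_u)$. Insert this in \eqref{Mu} and then in \eqref{Me}. For a small fixed $T_0$, we obtain $M\leq K\De$.

This bounds $Y$, $W$ and $\lan\de w\ran_n$ at the time $T_0/2$. So we can repeat the argument for the same equations \eqref{W} from the times $T_0/2,T_0,\dots$ and reach $T$ in a bounded number of steps. We get all the stated bounds for $\de u$, $\de e$ and $\de\theta$. The definition of $W_u$ gives $\|\de\Phi\|_{q_2}\leq K\De$, and \eqref{r} gives $\|r\|_{q_3}\leq K\De$. Finally, $\|DB\|_{2b}\leq K$ and $q_1'\leq2b$, so by \eqref{mult}
\begin{equation}\label{eta}
\|\de\eta\|_{-1,q_1}\leq K\big(\|\xi\|_{-1,q_1}+\|r\|_1\big)\leq K\De.
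\end{equation}

3. Two triples remain, both with $b=\infty$. If $\epsilon_2=0$, the triple is $(\infty,\infty,1)$. The result for $(\infty,2,1)$ gives $M_\eta+M_e\leq K\De$ at each time step, and then \eqref{Mu} bounds $M_u$.

If $\epsilon_1=0$, the triple is $(\infty,1,1)$. The result for $(1,1,1)$ and the first inequality in \eqref{eta} give \eqref{d} and \eqref{sm}. Hence, at the time $t/2$, the norms $\|\cdot\|_{-1,\infty}$ of $\de\eta,\de u,\de e$ are at most $Kt^{-1/2}\De$. Step 2 for $(\infty,\infty,\infty)$, started at that time, gives \eqref{sm2}. Item 1 is proved.

4. For Item 2, we concentrate the data. Let $g=f=0$, $\zeta=(x-X/2)/h$, $\tau=t/h^2$ and
\[
\eta^0=\eta_*(\zeta),\qquad u^0=h^{-1/(2b)}u_*(\zeta),\qquad e^0=1+h^{-1/b}e_*(\zeta),
\]
where $\eta_*-1,u_*,e_*\in C_0^\infty(\mathbb R)$, $\eta_*>0$ and $e_*\geq\frac12u_*^2$. Condition $(E_b)$ holds uniformly as $h\to0$. Consider $\tilde u=h^{1/(2b)}u$ and $\tilde e=h^{1/b}e$ as functions of $(\zeta,\tau)$. The bounds of Lemma \ref{L2} for $u$ and $e$ are invariant under this scaling. So, along a subsequence, $\tilde u$ and $\tilde e$ converge locally uniformly in $\mathbb R\times(0,\infty)$, and their $\zeta$--derivatives converge weakly.

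By \eqref{hol}, $\eta-\eta_*=O(h^{1/2}\tau^{1/4})$. The pressure terms acquire the factor $h^{1-1/(2b)}\to0$. The rescaled fluxes are $O(\tau^{-1/2})$ in $L^1_{\rm loc}(\mathbb R)$, so the initial conditions pass to the limit. Thus the limits solve
\[
\tilde u_\tau=\nu\big(\tilde u_\zeta/\eta_*\big)_\zeta,\qquad\tilde e_\tau=\big([\mu\tilde e_\zeta+(\nu-\mu)\tilde u\tilde u_\zeta]/\eta_*\big)_\zeta
\]
with the data $u_*$ and $e_*$ (or $1+e_*$ for $b=\infty$). They are bounded in $L^{2b}(\mathbb R)$ and $L^b(\mathbb R)$. By uniqueness for these two successive linear Cauchy problems, they are smooth up to $\tau=0$. Below, $\psi\in C_0^\infty(\mathbb R)$ is small and nonzero.

Let the first inequality in \eqref{range} fail. Take $\eta_*=1$, $\het_*=1+\psi'$, $u_*=\hu_*=\psi$ and $e_*=\hat e_*$. Then $d(0)=O(h^{1+1/q_1})$. Bound \eqref{d} would imply
\[
\int\vp(\zeta)\,\de\tilde u\,d\zeta=O\big(h^{1/(2b)+1/q_1-1/q_2}\big)\to0,\qquad\vp\in C_0^\infty(\mathbb R).
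\]
So the two limit velocities would coincide. But their $\tau$--derivatives at $\tau=0$, namely $\nu\psi''$ and $\nu(\psi'/(1+\psi'))'$, differ.

Let the second inequality fail. Take $\eta_*=\het_*=1$, $u_*=\psi'$, $\hu_*=0$ and $e_*=\hat e_*$. Then $d(0)=O(h^{1+1/q_2-1/(2b)})$. Bound \eqref{d} would give $\int\vp\,\de\tilde e\,d\zeta=O(h^{1/(2b)+1/q_2-1/q_3})\to0$. For $\nu\ne\mu$, this contradicts the equality $\de\tilde e_\tau|_{\tau=0}=\frac12(\mu-\nu)(u_*^2)''$ for the limits. For any $\nu$ and $\mu$, bound \eqref{sm} would give the same rate for $h^{1/b}\de\theta$ in $L^{q_3}(d\zeta)$ at each $\tau>0$. But the limit of this function equals $u_*^2/(2c_V)\not\equiv0$ at $\tau=0$.
\end{proof}

\section{\normalsize\bf The error of the two-scale homogenization}

Let $(\eta_\ve,u_\ve,\theta_\ve,x_{e,\ve})$ solve problem $\mathcal P_m$ with the data $\eta^0_\ve,u^0_\ve,\theta^0_\ve,g_\ve,f_\ve$. Hats now mark an averaged problem with the same boundary data. We assume that, for some $q\in[2,\infty]$,
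\begin{equation}\label{osc}
\begin{gathered}
\|I(\het^0-\eta^0_\ve)\|_\infty+\|I(\hu^0-u^0_\ve)\|_\infty+\|I(\hat e^0-e^0_\ve)\|_\infty\leq N\ve,\\
\|I((\hat g-g_\ve)[\hx_e])\|_{L^{\infty,q}(Q)}+\|I((\hat f-f_\ve)[\hx_e])\|_{L^{\infty,q/2}(Q)}\leq N\ve.
\end{gathered}
\end{equation}
The initial data in \cite[Theorem~2]{Z} have the form $y(x/\ve,x)$, where $y$ is periodic in the first variable and of bounded variation in the second. They satisfy the first line by \cite[Proposition~4]{Z}. The second line follows in the same way from bounds for the variations of the free terms; for $g$, we need such a bound in $L^2(0,T)$ rather than in $L^1(0,T)$. The Bakhvalov--Eglit approximation of the specific volume is
\[
\eta^{(\ve)}=\hat B\big[\eta^0_\ve+\tfrac k\nu I_t(\hat\theta/\hat B)\big]=\het+\hat B(\eta_\ve^0-\het^0).
\]

\begin{theorem}\label{T3}
1. Under the hypotheses of Theorem \ref{T1} and \eqref{osc} with $q=2$,
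\[
\|\eta^{(\ve)}-\eta_\ve\|_{L^{2,\infty}(Q)}+\|\hu-u_\ve\|_{L^2(Q)}+\|\hat\theta-\theta_\ve\|_{L^2(Q)}+\|\hx_e-x_{e,\ve}\|_{L^\infty(Q)}\leq K\ve.
\]

2. Let both problems satisfy $(E_b)$, $1\leq b\leq\infty$, and let \eqref{osc} hold with $q=\infty$. Then, for $0<t\leq T$,
\[
\|\eta^{(\ve)}-\eta_\ve\|_b+t^{\frac12+\frac1{4b}}\|\hu-u_\ve\|_\infty+t^{\frac12+\frac1{2b}}\|\hat\theta-\theta_\ve\|_\infty\leq K\ve.
\]
\end{theorem}
\begin{proof}
We have $\eta^{(\ve)}-\eta_\ve=r-\xi\de B$ and $|\xi\de B|\leq K|I_t\de\s|$. Item 1 follows from \eqref{up}, with $g_1=0$, and Remark \ref{R1}. Item 2 follows from \eqref{sm} and \eqref{sm2} with $(q_1,q_2,q_3)=(\infty,2b,b)$.
\end{proof}

The order $\ve$ cannot be raised for the velocity, even away from $t=0$. Take $m=1$, zero boundary data and free terms, $u^0=0$, $\theta^0=1$, $\eta^0_\ve=2+\cos(x/\ve)$ and $\het^0=2$. The averaged gas is at rest, and $\hat B=e^{-kt/(2\nu)}$. Item 2 with $b=\infty$ gives, uniformly in $x$,
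\[
D\int_{t_1}^{t_2}u_\ve\,dt=\big(\hat B(t_2)-\hat B(t_1)\big)\cos(x/\ve)+O(\ve),\qquad0<t_1<t_2\leq T.
\]
Integrating over $(0,\pi\ve/2)$, we see that $\max|u_\ve-\hu|\geq c\ve$ on $\bar\Om\times[t_1,t_2]$ for small $\ve$, with $c>0$.

\renewcommand{\refname}{\normalsize\bf REFERENCES}
\end{document}
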